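\documentclass[reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{recall}[theorem]{Recall}
\newtheorem*{notation}{Notation}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\title[Haemers' conjecture on the logarithmic scale]{Haemers' Conjecture on the Logarithmic Scale for the Normalized Laplace Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that $2^{(1-o(1))\binom N2}$ graphs on $N$ vertices are determined by the spectrum of the \emph{normalized Laplace operator}. This matches, on the logarithmic scale, the number of all graphs. We also observe that the analogous statement fails for chemical hypergraphs as soon as hyperedges may contain three vertices.
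\end{abstract}
\maketitle

\section{Introduction}

Jost and Mulas \cite{JM} extended the normalized Laplace operator from graphs to chemical hypergraphs so that large networks could be compared through their eigenvalues. The value of such a comparison depends on how much the spectrum forgets. When hyperedges may contain three vertices, a simple count shows that it forgets almost everything. For graphs there is no such obstruction. Van Dam and Haemers \cite{vDH} suggested, and Haemers \cite{Hae} conjectured, that almost all graphs are determined by their adjacency spectrum. This is open, and so is its analogue for the normalized Laplace operator.

The known families of spectrally determined graphs are far smaller than the conjecture predicts. Koval and Kwan \cite{KK} found $e^{cN}$ of them on $N$ vertices for the adjacency matrix and for the signless Laplacian, and Hammer and Kelmans \cite{HK} did so for the unnormalized Laplacian. Going beyond exponential bounds is posed as a problem in \cite{KK}. For the normalized operator, see \cite{BCCLZ} for spectrally determined graphs and \cite{BG} for isospectral ones. Recently Xiang \cite{X} proved that almost all graphs are determined by \emph{two} spectra, the adjacency spectra of the graph and of its complement, and in \cite{X2} he found a different graph matrix whose spectrum determines almost all graphs. We work with the single spectrum of the normalized operator, and we obtain the conjectured exponent.

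\begin{theorem}\label{main}
There is a constant $C$ such that, for all large $N$, at least
\begin{equation*}
2^{\binom N2\left(1-C/\sqrt{\log N}\right)}
\end{equation*}
pairwise non-isomorphic graphs on $N$ vertices are determined by the spectrum of the normalized Laplace operator.
\end{theorem}

It follows that almost every graph becomes spectrally determined after changing $o(N^2)$ edges. We do not prove that almost all graphs are themselves determined. Our method uses the degrees in the denominators of the normalized operator, so it does not apply to the adjacency matrix.

Our graphs consist of a \emph{core}, which is a typical regular graph on $N-o(N)$ vertices, and a small \emph{frame} attached to it. In Section \ref{sec:def} we fix the terminology. In Section \ref{sec:core} we show that at least half of all cores are determined by a polynomial in boundedly many variables. In Section \ref{sec:constr} we construct the graphs, and in Section \ref{sec:first} we see that their spectrum is obtained by substituting continued fractions into that polynomial. In Section \ref{sec:reccore} we prove that, for a random frame, this substitution is almost injective. In Section \ref{sec:recframe} we prove that every isospectral graph contains the same frame, which we read off layer by layer from $\ell$-adic eigenvalues. Finally, in Section \ref{sec:iso}, we deduce Theorem \ref{main} and return to \emph{hypergraphs}.

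\section{Basic definitions and assumptions}\label{sec:def}

A \emph{chemical hypergraph} \cite{JM} consists of a finite vertex set and a set of hyperedges, each given by a non-empty set of inputs and a non-empty set of outputs. Its Laplace operator is $L^V=D^{-1}\mathcal I\mathcal I^\top$. Here $D$ is the diagonal matrix of degrees, and the column of $\mathcal I$ belonging to a hyperedge is the indicator vector of its inputs minus that of its outputs. As usual, we assume that no vertex is isolated.

A \emph{graph} is always simple. If it has adjacency matrix $A$, then $L^V=\mathrm{Id}-D^{-1}A$, and we put
\begin{equation*}
F_\Gamma(x):=\det(xD-A)\in\Z[x].
\end{equation*}
The leading coefficient of $F_\Gamma$ is the product of the degrees.

\begin{definition}
Two graphs are \emph{isospectral} if their operators $L^V$ have the same spectrum, that is, if their polynomials $F_\Gamma$ are proportional. A graph is \emph{determined by its spectrum} if every graph isospectral to it is isomorphic to it.
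\end{definition}

\begin{recall}\label{facts}
We use the following results.
\begin{enumerate}
\item If $y^{0.6}\le h\le y$, then $[y,y+h]$ contains $(1+o(1))h/\log y$ primes \cite{Hux}.
\item Let $n$ be even and $|d-n/2|\le\log^3n$. Then there are $2^{\binom n2-O(n\log n)}$ $d$-regular graphs on $[n]=\{1,\dots,n\}$ \cite{MW}.
\item All but a fraction $o(1)$ of these are \emph{typical}, in the sense that any two vertices have $(1/4+o(1))n$ common neighbours \cite{KSVW}.
\end{enumerate}
\end{recall}

\begin{notation}
We write $e_y$ for unit vectors, $\one_S$ for indicator vectors and $\one$ for the all-ones vector. The letters $c,C$ denote positive absolute constants that may change from line to line.
\end{notation}

\section{Cores}\label{sec:core}

In this section $n$ is large, $n$ and $d$ are as in Recall \ref{facts}, and $A$ is the adjacency matrix of a $d$-regular graph $G$ on $[n]$. Let $\Lambda$ be the lattice of vectors in $\Z^n$ with sum zero.

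\begin{definition}
A \emph{core} is a tuple $X=(G,S_1,\dots,S_r)$, where $S_j\subset[n]$ and $|S_j|=n/2$. Let $B$ be the matrix with columns $b_j:=2\cdot\one_{S_j}-\one$, and let
\begin{equation*}
\Phi_X(z;\tau_1,\dots,\tau_r):=\det\begin{pmatrix}z-A&B\\ \frac12B^\top&\mathrm{diag}(\tau_1,\dots,\tau_r)\end{pmatrix}.
\end{equation*}
Two cores are \emph{equivalent} if they differ by permuting $[n]$ and complementing some of the $S_j$. A core is \emph{complete} if $b_1\cdot b_j\neq0$ for all $j$ and the vectors $A^i(\one_{S_j}-\one_{S_1})$, $i\geq0$, $j\le r$, generate $\Lambda$.
\end{definition}

\begin{lem}\label{rigid}
Let $X$ be complete. If $\Phi_{X'}=\Phi_X$, then $X'$ is equivalent to $X$. Moreover, $\Phi_X(0;\tau)$ is a non-zero polynomial modulo every odd prime $p\nmid d$.
\end{lem}
\begin{proof}
By taking a Schur complement, $\Phi_X$ determines the principal minors of $R:=B^\top(z-A)^{-1}B$. Hence it determines $R_{ii}$, $R_{ij}^2$ and $R_{1i}R_{ij}R_{1j}$. We have $R_{1j}\ne0$ because $b_1\cdot b_j\neq0$. After complementing some $S_j'$, we therefore have $R'=R$. Thus $A^ib_j\mapsto A'^ib'_j$ defines an isometry $Q$ of $\one^\perp$ with $QA=A'Q$. It maps the generators of $\Lambda$ into $\Lambda$, so it is an automorphism of this root lattice. Hence $Q$ or $-Q$ is a permutation, and this gives the equivalence.

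Modulo $p$, a non-zero vector in $\ker A$ is not constant, so by completeness it is not orthogonal to all $b_j$. Choose a set $I$ of columns such that $B_I^\top$ is bijective on $\ker A$. Then $\bigl(\begin{smallmatrix}-A&B_I\\ B_I^\top/2&0\end{smallmatrix}\bigr)$ is invertible modulo $p$, and its determinant is the coefficient of $\prod_{j\notin I}\tau_j$ in $\Phi_X(0;\tau)$.
\end{proof}

\begin{prop}\label{half}
There is a constant $r\geq2$ such that, for large $n$, at least half of all cores are complete.
\end{prop}

The isometry in Lemma \ref{rigid} follows Wang and Xu \cite{WX}, and the viewpoint of $\Z[x]$-modules is that of \cite{LVW}. The proof of Prop.~\ref{half} adapts to regular graphs several devices from random matrix theory. These are decoupling \cite{CTV}, Hal\'asz's Fourier method \cite{Hal}, the resampling of two neighbourhoods \cite{Cook}, and the control of all primes at once through the size of a determinant \cite{NW,X}.

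\subsection{Eigenvectors over arbitrary fields}

\begin{definition}
A \emph{place} is a pair $(K,\theta)$, up to isomorphism, where the field $K$ is generated over its prime field by an algebraic element $\theta$. A \emph{quasi-eigenvector} at this place is a non-constant $w\in K^n$ such that $(A-\theta)w$ is constant.
\end{definition}

Let $p$ be the characteristic of $K$, let $t$ be the degree of $\theta$, and put $\kappa:=\min(|K|,n)$. We attach to the place a subfield $K_1$ and an integer $m$:
\begin{equation}\label{cases}
(K_1,m):=\begin{cases}(K,\lfloor n^{0.4}\rfloor)&\text{if }p=0\text{ or }p>n,\\
(\F_p,\lfloor n^{0.4}\rfloor)&\text{if }0<p\le n\text{ and }t\le\frac1{10}\log_2n,\\
(\F_p,1)&\text{otherwise.}\end{cases}
\end{equation}
We write $f:=[K:K_1]$. At most $j$ places have $|K|=j$. Therefore, for fixed $a\geq10$ and any set of at most $n^4$ places,
\begin{equation}\label{placesum}
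\sum\kappa^{-a}\le 2^{3-a}.
\end{equation}

Now let $G$ be uniformly random. A \emph{cell} is the set of four possible edges between two disjoint pairs of vertices. It is a \emph{switch} if the edges of $G$ in it form a perfect matching. Given disjoint cells, we can condition on which of them are switches and on all edges outside these switches. The two states of each switch are then equally likely, independently of the others.

\begin{lem}\label{deloc}
There is $c_*>0$ such that the following hold with probability $1-o(1)$.
\begin{enumerate}
\item No quasi-eigenvector takes the same value on more than $(1-c_*)n$ vertices.
\item Let $p\le n$, let $P\in\F_p[x]$ be monic of degree $1\le t\le\frac1{10}\log_2n$, and let $0\neq z\in\F_p^n$ be supported on at most $\sqrt n$ vertices. Then $P(A)z$ is not constant.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to bound the probability that $G$ is typical and a claim fails.

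(1) Fix a set $Z$ of $\lceil c_*n\rceil$ vertices and distinct partners $u'\notin Z$ for $u\in Z$. Pair up the remaining vertices at random, and consider the cells between these pairs and the pairs $\{u,u'\}$. If $G$ is typical and $c_*$ is small, then, except with probability $e^{-cn}$, every $\{u,u'\}$ lies in at least $n/50$ switches. Here and below, $c$ does not depend on $c_*$. Condition as above on an outcome with this property.

Fix one partner $y_0$ and one vertex $y$ in each random pair. Let $v_y$ be the difference of the rows $y$ and $y_0$ of $A$, restricted to $Z$. Over a given field, we expose these vectors one at a time. As long as they do not span, choose $w\neq0$ orthogonal to the exposed ones, choose $u$ with $w(u)\neq0$, and expose a new $v_y$ whose pair forms a switch with $\{u,u'\}$. The rank grows with probability at least $1/2$. Thus $n/100$ steps give full rank, except with probability $e^{-cn}$.

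We do this first over $\Q$, and obtain a non-zero maximal minor, which has at most $n^2$ prime factors. For each of them, we use at most $n/100$ vectors that were not exposed over $\Q$. So the $v_y$ span over every field, except with probability $e^{-cn}$. For small $c_*$, this survives a union bound over $Z$. But a quasi-eigenvector that is constant outside $Z$ gives, after subtracting that constant, a non-zero vector on $Z$ orthogonal to all $v_y$.

(2) There are $e^{O(\sqrt n\log n)}$ choices of $(p,P,z)$. Fix one, and fix $u,u'$ with $z(u)\neq0=z(u')$. Among the vertices other than $u'$ outside the support of $z$, choose at random $t$ families of $\lfloor n/4t\rfloor$ triples $(y,y',y'')$, all disjoint. Call $\{y,y'\}$ the entrance and $\{y,y''\}$ the exit of the triple. Family $0$ consists of the single exit $\{u,u'\}$. Consider the cells between the exits of family $i-1$ and the entrances of family $i$. If $G$ is typical, then, except with probability $e^{-n^{0.9}}$, each of these exits lies in at least $n/100t$ switches. Condition on such an outcome. Then $A=A_0+M_1+\dots+M_t$, where $A_0$ is fixed and the independent matrices $M_i$ record the switches between families $i-1$ and $i$.

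Let $\varrho$ be the probability that $P(A)z$ is constant, and let $M'_i$ be independent copies of the $M_i$. By $t$ applications of the Cauchy--Schwarz inequality, with probability at least $\varrho^{2^t}$ the event holds for all $2^t$ choices between $M_i$ and $M_i'$. The alternating sum over these choices is the sum of the products of the matrices $\Delta_i:=M_i-M'_i$, in all orders, applied to $z$. Because of the supports, only $\Delta_t\cdots\Delta_1z$ survives. If this vector is constant, it is zero.

Now $\Delta_i\cdots\Delta_1z$ is a combination of the vectors $e_y-e_{y'}$ of family $i$, and $(e_y-e_{y'})\cdot(e_y-e_{y''})=1$. So a non-zero coefficient in one family makes each of $n/100t$ coefficients in the next family non-zero with probability at least $1/2$, independently. Hence $\varrho^{2^t}\le t2^{-n/100t}$, and $\varrho\le e^{-n^{0.8}}$.
\end{proof}

We call $G$ \emph{good} if it is typical and satisfies both conclusions of Lemma \ref{deloc}.

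\begin{lem}\label{bases}
Let $G$ be good and let $\mu$ be a constant. Let $E\subset K^n$ be a subspace of dimension $\mu$ whose non-zero elements are quasi-eigenvectors, and let $\hat y\in E^*$ be the evaluation at the vertex $y$. Then there are $m$ disjoint sets of $\mu f+1$ vertices, each of which gives an affine basis of $E^*$ over $K_1$.
\end{lem}
\begin{proof}
We choose the sets greedily. It suffices to show that the unused points $\hat y$ never lie in an affine $K_1$-hyperplane. In the first case of \eqref{cases}, this follows from Lemma \ref{deloc}(1).

In the other cases, a non-zero $\F_p$-linear form on $E^*$ takes at $\hat y$ the value $z(y):=\mathrm{Tr}_{K/\F_p}w(y)$, for some non-zero $w\in E$. Since $G$ is regular, the additive group generated by the differences $w(y)-w(y')$ is stable under multiplication by $\theta$. So it is $K$, and $z$ is not constant. This settles the third case. In the second case, $P(A)z$ is constant for the minimal polynomial $P$ of $\theta$. By Lemma \ref{deloc}(2), $z$ is not constant outside any set of $\sqrt n$ vertices.
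\end{proof}

\subsection{Random halves}

\begin{lem}\label{LO}
Fix a place and a constant integer $\lambda\geq1$. Let $Y$ be a set of even size at least $n/4$, and let $y\mapsto\hat y$ map $Y$ into a $K$-vector space. Assume that $Y$ contains at least $m/2$ disjoint sets of $\lambda f+1$ elements, each with affinely independent images over $K_1$. If $S$ is a uniformly random half of $Y$, then $\sum_{y\in S}\hat y$ takes no value with probability greater than $\kappa^{-c\lambda}$.
\end{lem}
\begin{proof}
In each of $m':=\lceil m/2\rceil$ of the sets, choose $h:=\min(\lceil\lambda f/2\rceil,\lfloor\sqrt n\rfloor)$ disjoint pairs. The $h$ differences coming from one set are linearly independent over the prime field. On these $o(n)$ points, every pattern of $S$ is at most twice as likely as under the uniform distribution. So, except with probability $2e^{-cmh}$, the set $S$ separates at least $2/5$ of the pairs. Then there are $m'':=\lceil m'/5\rceil$ sets with at least $h/4$ separated pairs each.

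Condition on everything except which point of each separated pair lies in $S$. By Fourier inversion and H\"older's inequality over these $m''$ sets, every value has probability at most
\begin{equation*}
\Bigl(\frac1p\sum_{j=0}^{p-1}\Bigl|\cos\frac{\pi j}p\Bigr|^{m''}\Bigr)^{h/4}\le\min\Bigl(\frac34,\frac1p+\frac C{\sqrt m}\Bigr)^{h/4}.
\end{equation*}
In characteristic zero we first reduce modulo a sufficiently large prime. In the first case of \eqref{cases}, the minimum is at most $Cn^{-0.2}$ and $h\geq\lambda/2$. In the second case, it is at most $p^{-c}$ and $h\geq\lambda t/2$. In the third case, $h\geq\frac{\lambda}{20}\log_2n$. In each case the claim follows after adding $2e^{-cmh}$.
\end{proof}

\begin{lem}\label{mult}
There is a constant $\mu$ such that, with probability at least $9/10$, the graph $G$ is good and $\dim\ker(A-\theta)\le\mu+2$ at every place.
\end{lem}
\begin{proof}
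Let $\mu$ be a large multiple of $8$. Choose distinct vertices $u,u'$ at random, put $\zeta:=e_u-e_{u'}$, and let $Y$ be the set of other vertices adjacent to exactly one of them. Let $\mathcal F$ record $u,u',Y$ and all edges except those between $\{u,u'\}$ and $Y$. Given $\mathcal F$, the neighbours of $u$ in $Y$ form a uniformly random half $S$. Changing $S$ adds to $A$ a matrix of the form $\zeta v^\top+v\zeta^\top$. Therefore, at each place, the space
\begin{equation*}
\hat E:=\{w:\ \zeta\cdot w=0,\ (A-\theta)w\in K\zeta\}
\end{equation*}
depends only on $\mathcal F$. It contains $\ker(A-\theta)\cap\zeta^\perp$, and its dimension differs from $\dim\ker(A-\theta)$ by at most $1$. Call the place \emph{spread} if the evaluations $\hat y\in\hat E^*$, $y\in Y$, satisfy the assumptions of Lemma \ref{LO} with $\lambda=\mu/8$. This also depends only on $\mathcal F$. If $\hat E\subset\ker(A-\theta)$, then row $u$ of $A-\theta$ prescribes $\sum_{y\in S}\hat y$. So at a spread place,
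\begin{equation}\label{rare}
\mathbb P\bigl(\hat E\subset\ker(A-\theta)\mid\mathcal F\bigr)\le\kappa^{-c\mu}.
\end{equation}

On the other hand, fix a good $G$ and a place with $\dim\ker(A-\theta)>\mu$. We claim that, with probability at least $c_*/2$ over $u,u'$, the place is spread and $\hat E\subset\ker(A-\theta)$. Choose $E\subset\ker(A-\theta)$ of dimension $\mu$ with $\one\notin E$, and take the sets of Lemma \ref{bases}. By Lemma \ref{deloc}(1), with probability at least $c_*$ some $w_0\in E$ has $\zeta\cdot w_0\neq0$. Pairing $(A-\theta)w$ with $w_0$ then shows that $\hat E\subset\ker(A-\theta)$.

Since $G$ is typical, the events $y\in Y$ have probability $1/2+o(1)$, and their pairwise intersections have probability $1/4+o(1)$. By Chebyshev's and Markov's inequalities, with probability at least $1-C/\mu$, at least half of the $m$ sets have at least a quarter of their points in $Y$. Restriction to $E\cap\zeta^\perp$ lowers affine dimensions over $K_1$ by at most $f$, so the place is then spread. This proves the claim.

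We compare the claim with \eqref{rare} twice. First, given $\mathcal F$, at most $n$ places of characteristic zero have $\dim\hat E\geq\mu$. By \eqref{placesum}, the probability that $G$ is good and has a real eigenvalue of multiplicity greater than $\mu$ is at most $2^{4-c\mu}/c_*$.

Second, suppose that $\mathcal F$ is compatible with a graph having no such eigenvalue, and let $\chi$ be the characteristic polynomial of that graph. A place with $\dim\hat E\geq\mu+2$ gives a common root of $\chi,\chi',\dots,\chi^{(\mu)}$. For some integer $1\le a\le\mu n$, the polynomial $\sum_{i=1}^\mu a^i\chi^{(i)}$ is coprime to $\chi$ over $\Q$. Their resultant is a non-zero integer of size $e^{O(n^2\log n)}$, so there are at most $n^4$ such places. Hence the probability that $G$ is good, has no such real eigenvalue, and has a kernel of dimension at least $\mu+3$ is also at most $2^{4-c\mu}/c_*$. It remains to take $\mu$ large.
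\end{proof}

\begin{proof}[Proof of Prop.~\ref{half}]
Fix $G$ as in Lemma \ref{mult}, fix $S_1$, and choose the other $S_j$ at random. Put $v_j:=\one_{S_j}-\one_{S_1}$. At any place, the quasi-eigenvectors span a space of dimension at most $\mu+2$ modulo the constants. By Lemmas \ref{bases} and \ref{LO}, a given quasi-eigenvector is orthogonal to $v_j$ with probability at most $\kappa^{-c}$. Hence some quasi-eigenvector is orthogonal to $s$ given vectors $v_j$ with probability at most
\begin{equation*}
s^{\mu+1}\kappa^{-c(s-\mu-1)}\le\kappa^{-10},
\end{equation*}
if $s$ is a large constant. Take $r:=2s+1$.

Regard $\Lambda$ as a $\Z[x]$-module through $A$. A submodule is proper only if it is orthogonal to a quasi-eigenvector over a finite field, as one sees from a simple quotient. Likewise, it has infinite index only if it is orthogonal to one in characteristic zero, and there are at most $n$ relevant places of this kind. So with probability $1-o(1)$ the first $s$ vectors generate a submodule of finite index. By Hadamard's inequality the index is at most $n^{n^2}$, which leaves at most $n^4$ places. By \eqref{placesum}, the other $s$ vectors exclude all of them with probability at least $1-2^{-7}$. Finally, $b_1\cdot b_j\neq0$ for all $j$ with probability $1-o(1)$.
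\end{proof}

We fix this $r$. Let $\mathcal X$ be the set of the polynomials $\Phi_X$ of all cores, and let $\mathcal X_*$ be the set of those of complete cores.

\begin{cor}\label{count}
$|\mathcal X_*|\geq2^{\binom n2-O(n\log n)}$ and $|\mathcal X|\le e^{O(\log^2n)}|\mathcal X_*|$.
\end{cor}
\begin{proof}
Let $\Omega$ be the number of cores. By Lemma \ref{rigid} and Prop.~\ref{half}, $|\mathcal X_*|\geq\Omega/(2^{r+1}n!)$. A permutation that moves $j$ vertices fixes at most $2^{\binom n2-j(n-2)/4}$ graphs, and there are at most $n^j$ such permutations. By Recall \ref{facts}, the permutations with $j\geq C\log n$ therefore contribute at most $\Omega$ fixed cores in total. There are $e^{O(\log^2n)}$ other permutations. Burnside's lemma gives $|\mathcal X|\le e^{O(\log^2n)}\Omega/n!$.
\end{proof}

\section{Construction of the graphs}\label{sec:constr}

From now on $N$ is large, and
\begin{equation*}
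T:=\lfloor N^{1/100}\rfloor,\qquad J:=\lfloor N^{1/10}\rfloor,\qquad k:=\bigl\lceil300N/\sqrt{\log_2N}\bigr\rceil .
\end{equation*}

\subsection{The degrees}
By averaging over the gaps between primes, there is an even $N_0\in[N-k,N-3]$ such that $N_0-1$ is prime, $[N_0-T\log^2N,N_0]$ contains at least $3T$ primes, and $[N_0-J\log^2N,N_0]$ contains at least $2J$ primes. Write $\nu(p):=(N_0-1-p)/2$. Using Recall \ref{facts}, we choose, in this order:
\begin{enumerate}
\item primes $q_1,\dots,q_r$ with $h_j:=N_0-2-q_j\in[3T,T\log^2N]$;
\item a prime $\pi_0$ with $\nu:=(N_0-3-\pi_0)/2\in[rk,2rk]$;
\item two sets $\mathcal D_0,\mathcal D_1$ of $T$ primes each, the \emph{digits}, with $\nu(p)\in[Z,2Z]$, where $Z:=10^4\nu/T$;
\item primes $q<p_0$ in $N_0/2+[10^5\nu,2\cdot10^5\nu]$ with $p_0-q\le\log^2N$;
\item primes $\pi_1,\pi_2,\pi_3$ with $\nu(\pi_i)\in[(10+2i)\nu,(11+2i)\nu]$;
\item for each $j$, a set $\mathcal L_j$ of $h_j$ primes in $[N_0-J\log^2N,N_0-3]$, the \emph{probes}.
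\end{enumerate}
All these primes are taken distinct. Together with $N_0-1$, they form a set $\mathcal P\subset(N/2,N)$. We require the following.
\begin{itemize}
\item[(G1)] Let $Q\neq0$ be an integral quadratic form with coefficients bounded by $\log^2N$. Then $Q(1/\pi_1,1/\pi_2,1/\pi_3)$ is non-zero modulo $N_0-1$ and modulo each prime chosen in (1)--(4).
\item[(G2)] If $\ell\in\mathcal L_j$ and $p,p'\in\mathcal P\setminus\{\ell\}$ satisfy $1/p+1/p'\equiv2/q_j\pmod\ell$, then $p=p'=q_j$.
\end{itemize}
Random choices in (5) and (6) achieve this. In (G1) there are $T\log^{O(1)}N$ conditions, and by the Schwartz--Zippel lemma each fails with probability $O(\log N/\nu)$. In (G2), the integer $q_j(p+p')-2pp'$ is non-zero unless $p=p'=q_j$, and it has at most two prime factors above $N/2$. So each of the $T^3\log^{O(1)}N$ conditions, including distinctness, fails with probability $O(1/J)$.

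Finally, put
\begin{equation*}
n:=2(N_0-2-q),\qquad d:=p_0-N_0+n+r=n/2+p_0-q+r-2 .
\end{equation*}
Then $n=N-O(k)$, and Section \ref{sec:core} applies to $n$ and $d$.

\subsection{Frames}
A frame will be an auxiliary graph whose vertices, called \emph{nodes}, are labelled by primes.

\begin{definition}
A \emph{word} is a sequence $\omega=(a_1,\dots,a_{201})$ with $a_i\in\mathcal D_{i\bmod2}$. A \emph{tail} is such a sequence of length $k$. For $a\in\mathcal D_0$, the \emph{unit} $(a,\omega)$ is a path with labels
\begin{equation*}
a,\ a_{201},\dots,a_1,\ \pi_3,\ \pi_0,
\end{equation*}
together with a cycle through its last node, the \emph{gate}. The other nodes of this cycle have labels
\begin{equation*}
\pi_1,\ a_1,\dots,a_{200},\ a_{201},\ a_{200},\dots,a_1,\ \pi_2 .
\end{equation*}
\end{definition}

There are $T^{201}\geq N^2$ words. Fix integers $\nu_j\geq k$ with $\nu_1+\dots+\nu_r=\nu$. The $j$-th \emph{chain} is obtained by joining in a row a \emph{hub} labelled $q$, the paths of $\nu_j$ units, a path labelled by a tail, and a \emph{root} labelled $q_j$. We make two insertions.
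\begin{itemize}
\item In chain $1$, directly after the hub, we insert a fixed path containing $\nu(\pi_i)-\nu$ nodes labelled $\pi_i$, for $i=1,2,3$.
\item Suppose that the units and tails use every digit at most $Z/2$ times. In chain $r$, directly before the root, we then insert a path of digits, by some fixed rule, so that each digit $p$ labels exactly $\nu(p)$ nodes in total.
\end{itemize}
In both paths each label occurs on considerably fewer than half of the nodes, so we can arrange that adjacent nodes always have different labels. The $r$ chains form the \emph{frame}. It is \emph{admissible} if the second insertion takes place.

In a \emph{random frame}, all units and tails are chosen independently and uniformly. A digit is used at most $604\nu/T<Z/4$ times on average, so a random frame is admissible with probability $1-o(1)$ by Chernoff's bound.

\subsection{The graph of a core}
Fix an admissible frame and a core $X=(G,S_1,\dots,S_r)$. We define a graph on $N_0$ vertices, divided into classes $V_p$, $p\in\mathcal P$. Let $V_{p_0}:=[n]$. Each node $v$ with label $p_v$ gives two vertices $v^+,v^-\in V_{p_v}$. Each probe $\ell$ has a class of $N_0+1-\ell$ vertices. The remaining vertices, of which there are more than $\nu$, form $V_{N_0-1}$. All pairs of vertices are adjacent, with the following exceptions.
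\begin{enumerate}
\item On $V_{p_0}$ we put the graph $G$.
\item If $p$ is a digit or one of $\pi_0,\dots,\pi_3$, the only edges inside $V_p$ are the pairs $v^+v^-$.
\item If $v,w$ are adjacent nodes, then $v^+w^+$ and $v^-w^-$ are non-edges.
\item If $v$ is the $j$-th hub, then $v^+$ is not adjacent to $S_j$, and $v^-$ is not adjacent to $[n]\setminus S_j$.
\item For $\ell\in\mathcal L_j$, we put on $V_\ell$ a path $o^+u^+u^-o^-$ and a perfect matching of the other vertices. If $v$ is the $j$-th root, then $u^+v^+$ and $u^-v^-$ are non-edges.
\end{enumerate}
To reach $N$ vertices, we add components that are single edges, and one triangle if $N-N_0$ is odd. We call the result $\Gamma(X)$.

\section{First properties}\label{sec:first}

Counting non-neighbours shows that every vertex of $V_p$ has degree $p$. Equivalent cores give isomorphic graphs, since complementing $S_j$ amounts to exchanging $+$ and $-$ in chain $j$ and its probes.

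Let $A$ now be the adjacency matrix of the main component. Put $\xi_v:=e_{v^+}-e_{v^-}$ for each node $v$, and define $\xi_u,\xi_o$ in the same way for each probe. For a node that is neither a hub nor a root,
\begin{equation}\label{action}
A\xi_v=-\xi_v-\sum_{w\sim v}\xi_w .
\end{equation}
At the $j$-th hub there is an additional term $-b_j$. At a root there is a term $-\xi_u$ for each of its probes, and for these probes $A\xi_u=-\xi_u+\xi_o-\xi_{\mathrm{root}}$ and $A\xi_o=\xi_u$. If $g$ is supported on $[n]$ and has sum zero, then $Ag=A_Gg-\frac12\sum_j(b_j\cdot g)\xi_{\mathrm{hub}\,j}$, where $A_G$ is the adjacency matrix of $G$. So all these vectors span a subspace invariant under $A$ and $D$, whose elements we call \emph{odd}.

In this basis, $xD-A$ has a symmetric block for each chain together with its probes. Let $v$ be a node on the path from the hub to the root. Take the part of the block formed by $v$ and everything that $v$ separates from the hub (the whole block if $v$ is the hub), and let $W_v(x)$ be the $(v,v)$ entry of its inverse. If $v'$ is the next node towards the root, then
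\begin{equation}\label{cf}
W_v=\frac1{p_vx+1-\Sigma_v-W_{v'}}.
\end{equation}
Here $\Sigma_v=0$ unless $v$ is the gate of a unit $(a,\omega)$. In that case $\Sigma_v=\Sigma_\omega:=g^\top M_\omega^{-1}g$, where $M_\omega$ is the block of the cycle without its gate, and $g$ is the indicator vector of its two ends. Put $\tau_j:=1/W_{\mathrm{hub}\,j}$. These rational functions are defined for every frame, admissible or not.

\begin{lem}\label{factor}
We have
\begin{equation*}
F_{\Gamma(X)}(x)=P(x)\,\Phi_X\bigl(p_0x;\tau_1(x),\dots,\tau_r(x)\bigr),
\end{equation*}
where $P$ does not depend on $X$ and is a quotient of integer polynomials that are non-zero modulo $p_0$. Moreover, $F_{\Gamma(X)}\not\equiv0\pmod p$ for every $p\in\mathcal P\setminus\{p_0\}$.
\end{lem}
\begin{proof}
On the odd space, eliminate all of each chain except its hub. The determinant there is $\Phi_X(p_0x;\tau)/(p_0x-d)$ times the determinants of the eliminated blocks, whose leading coefficients are prime to $p_0$. The orthogonal complement of the odd space consists of the vectors constant on $[n]$ and on each $\pm$ pair. The action on it does not depend on $X$. Modulo $p_0$, its determinant has leading coefficient $-d$ times a product of other primes of $\mathcal P$, and $0<d<p_0$. The small components contribute factors with leading coefficient $1$ or $8$.

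Let $p\neq p_0$. For the main component, the coefficient of $x^{N_0-|V_p|}$ is congruent modulo $p$ to a unit times $\det A[V_p]$. This determinant is $\pm1$ or $\pm(|V_p|-1)$, and $2\le|V_p|<p$.
\end{proof}

In the next lemma, rational functions take values in the projective line.

\begin{lem}\label{points}
There are distinct points $y_\omega\in\Q_{\pi_1}$, one for each word, such that the following hold for each chain and its function $\tau$.
\begin{enumerate}
\item If $\omega$ first occurs in the $i$-th unit $(a,\omega)$ from the hub, then $\tau(y_\omega)$ depends only on the first $i$ units, and it is an injective function of $a$.
\item If $\omega$ occurs in no unit, then the units and $\tau(y_\omega)$ determine the tail.
\item The units and the reduction of $\tau$ modulo $p_0$ determine the tail.
\end{enumerate}
\end{lem}
\begin{proof}
Consider a non-archimedean field, a point $y$ with $|y|>1$, and a block whose labels all have absolute value $1$. The entries of its inverse at $y$ have absolute value at most $1/|y|$. Thus, along a path, \eqref{cf} shows that $1/(yW_v(y))$ and $p_v$ have the same residue. The digits are distinct modulo $\pi_1$ and modulo $p_0$. So in these residue characteristics, $W_v(y)$ determines the digit $p_v$, then $W_{v'}(y)$, and so on.

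Let $W_\omega$ be the first diagonal entry of the inverse of the block $a_1,\dots,a_{201},\dots,a_1,\pi_2$. On the sphere $|x|=|1/\pi_1|$ of $\Q_{\pi_1}$, the resolvent identity shows that $x\mapsto(W_\omega(x)-1)/\pi_1$ is a contraction. Let $y_\omega$ be its unique fixed point. Since $W_\omega(y_\omega)=\pi_1y_\omega+1$, the point $y_\omega$ determines $\omega$. Eliminating this block from $M_\omega$ gives
\begin{equation*}
\Sigma_\omega=\frac{(1+\epsilon_1)^2}{\pi_1x+1-W_\omega}+\epsilon_2 ,
\end{equation*}
where $|\epsilon_1|,|\epsilon_2|<1$ on the sphere. So $y_\omega$ is a pole of $\Sigma_\omega$, and it is the only one on the sphere.

Wherever $\Sigma_v$ is finite, \eqref{cf} is an invertible M\"obius transformation of $W_{v'}$. Under the assumption of (2), we can thus recover the value of $W$ at the first node of the tail, and then the tail. The same argument in $\F_{p_0}((1/x))$, with $y=x$, proves (3).

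For (1), let $v$ be the gate of the $i$-th unit. Both $\Sigma_\omega$ and $W_{v'}$ are sums of terms $\alpha/(x-\beta)$ with $\alpha>0$ and $\beta$ real, so no poles cancel in their sum. As they have rational coefficients, $y_\omega$ is a pole of the sum as well. Hence $W_v(y_\omega)=0$, whatever follows the gate. At the first node of the unit we obtain the value $1/(ay_\omega+1-\epsilon)$, where $\epsilon$ is finite and does not depend on $a$. The remaining transformations are invertible and depend only on the earlier units.
\end{proof}

\section{Recovering the core}\label{sec:reccore}

A random chain contains only $O(k\log N)$ random bits, and it has to separate $2^{\Theta(N^2)}$ polynomials. A union bound over pairs cannot work. Instead, the units reveal the values at some of the points $y_\omega$. This leaves few possible values at most other points, and the tail separates these. The argument is inspired by reconstruction proofs for randomness extractors \cite{TZS}.

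\begin{lem}\label{separate}
Let $\mathcal Y$ be a set of at most $2^{N^2}$ pairs $(\varphi,\psi)$ of vectors, of a common length, of polynomials in $\Q[x]$ of degree at most $N$. Condition on the first $j-1$ chains of a random frame, and let $\tau=\tau_j$. Then the expected number of elements of $\mathcal Y$ that share their image $\varphi+\tau\psi$ with another element is at most $e^{-ck}|\mathcal Y|$.
\end{lem}
\begin{proof}
We say that two elements \emph{agree at $\omega$} if they have the same value $\varphi(y_\omega)+\tau(y_\omega)\psi(y_\omega)$. If $\tau(y_\omega)=\infty$, this value is understood to be $\psi(y_\omega)$. Elements with the same image agree at every word. For $Y\in\mathcal Y$, let $\mathcal Y_i(Y)$ be the class of elements that agree with $Y$ at the words of the first $i$ units. By Lemma \ref{points}(1), it depends only on these units.

Put $H:=100N^2/k$. A word $\omega$ that is not used in the first $i$ units is \emph{light} for $Y$ at time $i$ if, for at least two digits $a$, taking $(a,\omega)$ as the next unit would give
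\begin{equation*}
|\mathcal Y_{i+1}(Y)|\geq2^{-H}|\mathcal Y_i(Y)|.
\end{equation*}
For each $a$, at most $2^H$ subclasses of $\mathcal Y_i(Y)$ are this large. Two digits give different values of $\tau(y_\omega)$, and the two resulting linear combinations determine $(\varphi(y_\omega),\psi(y_\omega))$. Therefore:
\begin{itemize}
\item[($*$)] the elements of $\mathcal Y_i(Y)$ for which $\omega$ is light take at most $T^22^{2H}$ values $(\varphi(y_\omega),\psi(y_\omega))$.
\end{itemize}

Call $Y$ \emph{ordinary} if, at more than half of the times $0\le i<k$, at least two thirds of all words are light for $Y$. At any other time, the next unit shrinks the class of $Y$ by a factor $2^{H}$ with probability at least $1/4$. This can happen at most $N^2/H=k/100$ times. By Chernoff's bound, $Y$ is ordinary except with probability $e^{-ck}$.

Now condition on all the units, and let $Y$ be ordinary. Suppose that an ordinary $Y'\neq Y$ has the same image. Then $Y'\in\mathcal Y_i(Y)$ for all $i$, and at some time $i$ at least $N^2/3$ words are light for both. At most $N$ words occur in the units, and $Y$ and $Y'$ take the same value at no more than $N$ points. So some word $\omega$ is light for both, occurs in no unit, and has $Y(y_\omega)\neq Y'(y_\omega)$.

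By ($*$), there are at most $kT^{203}2^{2H}$ possibilities for $i$, $\omega$ and $Y'(y_\omega)$. Each of them allows agreement at $\omega$ for at most one value of $\tau(y_\omega)$, hence for at most one tail by Lemma \ref{points}(2). Since $2H\le\frac k{450}\log_2N$, the probability that such a $Y'$ exists is at most
\begin{equation*}
kT^{203}2^{2H}T^{-k}\le e^{-k}.
\end{equation*}

It remains to count the ordinary elements that share their image only with non-ordinary ones. Their images are distinct, so there are at most as many of them as there are non-ordinary elements.
\end{proof}

\begin{prop}\label{goodframe}
There are an admissible frame and $2^{\binom n2-O(n\log n)}$ pairwise inequivalent cores $X$ such that:
\begin{enumerate}
\item $F_{\Gamma(X)}\not\equiv0\pmod{p_0}$;
\item every core $X'$ with $F_{\Gamma(X')}=F_{\Gamma(X)}$ is equivalent to $X$.
\end{enumerate}
\end{prop}
\begin{proof}
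Take a random frame. In the polynomials of $\mathcal X$, put $z=p_0x$ and substitute $\tau_1(x),\dots,\tau_r(x)$ in this order, each time multiplying by the denominator. The degrees in $x$ stay below $N$. The polynomials are affine in each $\tau_j$, so Lemma \ref{separate} applies at each step, with vectors indexed by the monomials in the remaining variables. Thus the expected number of elements of $\mathcal X$ that are not determined by their final image is at most $re^{-ck}|\mathcal X|$. By Cor.~\ref{count}, this is $o(|\mathcal X_*|)$.

If $X$ is complete, then $\Phi_X(0;\tau)\not\equiv0\pmod{p_0}$ by Lemma \ref{rigid}. A non-zero polynomial that is affine in $\tau_j$ vanishes for at most one value of $\tau_j$. By Lemma \ref{points}(3), it remains non-zero modulo $p_0$ after all substitutions, except with probability $rT^{-k}$.

So there is an admissible frame for which at least half of $\mathcal X_*$ has both properties. Now apply Lemmas \ref{factor} and \ref{rigid}.
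\end{proof}

\section{Recovering the frame}\label{sec:recframe}

\begin{prop}\label{frame}
Fix an admissible frame and a core $X$ with $F_{\Gamma(X)}\not\equiv0\pmod{p_0}$. Then every graph $\Gamma'$ isospectral to $\Gamma:=\Gamma(X)$ is isomorphic to $\Gamma(X')$ for some core $X'$.
\end{prop}

The proof takes the rest of this section. As in \cite{KK}, we explore the graph outwards from a distinguished spot. Here that spot is marked by a prime degree.

\subsection{Degrees and probes}

\begin{lem}
$\Gamma'$ has the same small components as $\Gamma$, and one further component, with exactly $|V_p|$ vertices of degree $p$ for each $p\in\mathcal P$.
\end{lem}
\begin{proof}
For $p\in\mathcal P$, the integer polynomial $F_{\Gamma'}$ is a multiple of $F_\Gamma$, which is non-zero modulo $p$. Hence $p^{|V_p|}$ divides the product of the degrees of $\Gamma'$. Since $p>N/2$, at least $|V_p|$ vertices have degree exactly $p$. These $N_0$ vertices lie in one component, which contains a triangle.

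The multiplicities of the eigenvalues $0$ and $2$ of $L^V$ count the components and the bipartite components. Every component has at least two vertices, and at least three if it is not bipartite. At most $N-N_0$ vertices are left, so the other components are exactly those of $\Gamma$.
\end{proof}

We discard the small components and identify the two vertex sets in a way that preserves degrees. Let $A'$ be the adjacency matrix of $\Gamma'$, and let $\Delta:=A'-A$. Then $\Delta\one=0$. We are free to relabel $\Gamma'$ inside each class.

\begin{lem}
For every probe $\ell$, the graphs induced by $\Gamma$ and $\Gamma'$ on $V_\ell$ are isomorphic.
\end{lem}
\begin{proof}
Let $s:=|V_\ell|$. Modulo $\ell$, the polynomial $\ell^{N_0-s}F_\Gamma(z/\ell)$ is a unit times $z^{N_0-s}\det(z-A[V_\ell])$, and likewise for $\Gamma'$. So the two induced graphs have the same characteristic polynomial modulo $\ell$. Since $s^4<\ell$, they have the same numbers of closed walks of lengths $2$ and $4$. Thus $\Gamma'[V_\ell]$ has degree sum $s+2$, and
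\begin{equation*}
\sum_y\binom{\deg y}2+2\cdot\#\{\text{cycles of length }4\}=2,
\end{equation*}
where the degrees are taken in $\Gamma'[V_\ell]$. Hence two vertices have degree $2$ and all others have degree $1$. A component with three vertices would make the determinant vanish. So $\Gamma'[V_\ell]$ is a path on four vertices together with a matching.
\end{proof}

We relabel so that $A'[V_\ell]=A[V_\ell]$ for all probes. Fix $\ell\in\mathcal L_j$, let $U$ be the complement of $V_\ell$, and let $\xi$ be the vector of the $j$-th root. Because of the degrees, $u^\pm$ has exactly one non-neighbour $y^\pm\in U$ in $\Gamma'$, and the other vertices of $V_\ell$ have none. Put $\xi':=e_{y^+}-e_{y^-}$ and $\sigma':=e_{y^+}+e_{y^-}$. With $\varepsilon:=1/x$, let
\begin{equation}\label{resolvent}
R:=\bigl((xD-A)[U]\bigr)^{-1}=\sum_{i\geq0}\varepsilon^{i+1}\bigl(D^{-1}A[U]\bigr)^iD^{-1},
\end{equation}
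and define $R'$ in the same way from $A'$. The coefficients are $\ell$-integral.

Let $z_0$ be either root of $z^2+z-1$ in an unramified extension of $\Q_\ell$. By Hensel's lemma, there is $z\equiv z_0\pmod\ell$ such that, at $x=z/\ell$,
\begin{equation}\label{eigen}
2(z+1-1/z)=\xi^\top R\xi .
\end{equation}
At this point $\varepsilon$ has $\ell$-adic valuation $1$. Eliminate $U$ from $xD-A'$, and let $M$ be the resulting block on the orthogonal complement of $\xi_u,\xi_o$. It is congruent to the restriction of $z_0-A[V_\ell]$. On that space, the eigenvalues of $A[V_\ell]$ lie among $\pm1$ and the roots of $z^2-z-1$, so $M$ is invertible modulo $\ell$. After eliminating $M$ and $\xi_o$ as well, the remaining entry at $\xi_u$ is
\begin{equation*}
2(z+1-1/z)-\xi'^\top R'\xi'-g^\top M^{-1}g,
\end{equation*}
where
\begin{equation*}
g:=(\one^\top R'\xi')\,\one_{V_\ell}-\tfrac12(\sigma'^\top R'\xi')(e_{u^+}+e_{u^-}).
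\end{equation*}
For $\Gamma$ itself the vector $g$ vanishes, because $R\xi$ is odd. So \eqref{eigen} says that $z/\ell$ is a root of $F_\Gamma$. It is then a root of $F_{\Gamma'}$, and we obtain
\begin{equation}\label{key}
\xi'^\top R'\xi'-\xi^\top R\xi+g^\top M^{-1}g=0 .
\end{equation}
We also record that
\begin{equation}\label{kappa}
\one^\top M^{-1}\one\equiv\frac{s-4}{z_0-1}+\frac{2(2z_0+1)}{z_0^2-z_0-1}=-(s-3)z_0-2s+5\pmod\ell,
\end{equation}
and that this takes different values modulo $\ell$ at the two roots $z_0$.

Since $g=O(\varepsilon)$, the first order of \eqref{key} gives $\xi'^\top D^{-1}\xi'\equiv2/q_j\pmod\ell$. So $y^+\neq y^-$, and by (G2) these are the two vertices of the $j$-th root. After reflecting the path in $V_\ell$ if necessary, $\xi'=\xi$. We do this for all probes. \emph{From now on, $\Delta$ vanishes on the rows and columns of all probe classes.}

\subsection{Reading the chains}

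\begin{lem}\label{read}
After relabelling, $\Delta\xi_v=0$ for every node $v$ that is not a hub. For the $j$-th hub $v$, we have $\Delta\xi_v=b_j-b'_j$, where $b_j'\in\{\pm1\}^{[n]}$ has sum zero.
\end{lem}
\begin{proof}
We treat the chains one after another. In chain $j$ we use induction on the distance $i$ from the root. Let $L$ be the layer of nodes at distance $i$. Call a node, and its two vertices, \emph{fixed} if it lies in $L$, in an earlier layer or in an earlier chain. We will only relabel vertices that are not fixed and do not lie in $[n]$ or in a root or probe class. This preserves all identities obtained before.

For $v\in L$, let $\rho^0_v$ be the sum of the $\xi_w$ over the neighbours $w$ of $v$ in the next layer. If $v$ is the hub, let $\rho_v^0:=b_j$. Put $\rho_v:=\rho^0_v-\Delta\xi_v$. We have to identify the vectors $\rho_v$.

The part of $(D^{-1}A)^iD^{-1}\xi$ supported on $L$ is $\beta\eta$, where $\beta$ is a unit modulo every probe, $\eta=\sum_{v\in L}\theta_v\xi_v$, and
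\begin{equation*}
\theta=(1),\qquad\theta=\Bigl(\frac1{\pi_1},\frac1{\pi_2},\frac1{\pi_3}\Bigr)\qquad\text{or}\qquad\theta=\Bigl(\frac1{\pi_1}+\frac1{\pi_2},\frac1{\pi_3}\Bigr).
\end{equation*}
Indeed, three paths leave a gate away from the root. They start with $\pi_1,\pi_2,\pi_3$, continue with the same digits, and the first two meet in their last node.

By induction, $\Delta$ annihilates the first $i$ terms of the expansion \eqref{resolvent} of $R\xi$. Since $R'-R=R'\Delta R$, we get
\begin{align*}
(R'-R)\xi&=\beta\varepsilon^{i+2}D^{-1}\Delta\eta+O(\varepsilon^{i+3}),\\
\xi^\top(R'-R)\xi&=(R\xi)^\top\Delta R\xi+(\Delta R\xi)^\top R'\Delta R\xi=\beta^2\varepsilon^{2i+2}(\gamma_1+\gamma_2\varepsilon+\gamma_3\varepsilon^2+\cdots),
\end{align*}
with rational $\ell$-integral coefficients and $\gamma_1=\eta^\top\Delta\eta$. As $R\xi$ is odd, the first line gives $g=O(\varepsilon^{i+2})$. So the last term of \eqref{key} first matters at the order of $\gamma_3$.

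We will use the following principle. Suppose that a rational number has absolute value at most $N^2$, and that its denominator divides $(\pi_1\pi_2\pi_3)^2$ times the product of the $2T+r+7$ primes in $\mathcal P$ that are not probes. If it vanishes modulo all primes in $\mathcal L_j$, then it is zero, because $|\mathcal L_j|\geq3T$.

\smallskip
\emph{Step 1.} By \eqref{key} and the principle, $\gamma_1=0$. The integers $\xi_v^\top\Delta\xi_w$, for $v,w\in L$, are bounded by $4$, so by (G1) they all vanish. Hence each $\rho_v$ is orthogonal to $\xi_w$ for every fixed node $w$. It also has sum zero and vanishes on the probe classes.

The vector $A'\xi_v$ has entries in $\{0,\pm1\}$. If $w$ is $v$ or a neighbour of $v$ in the previous layer, then $\xi_w^\top A'\xi_v=-2$. So $A'\xi_v$ agrees with $A\xi_v$ at $w^\pm$, and $\rho_v$ vanishes there. At all other vertices outside the probe classes, $\rho_v=-A'\xi_v$ by \eqref{action}. Thus $\rho_v$ has entries in $\{0,\pm1\}$.

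\smallskip
\emph{Step 2.} Write $\|\zeta\|^2:=\zeta^\top D^{-1}\zeta$. The coefficient of $\varepsilon^{i+2}$ in $R\xi$ is $\beta D^{-1}A\eta$, up to odd vectors supported on probe classes and on layers up to $L$. By Step 1, the latter are orthogonal to $\Delta\eta$. Therefore
\begin{equation*}
\gamma_2=2(A\eta)^\top D^{-1}\Delta\eta+\|\Delta\eta\|^2=\|A'\eta\|^2-\|A\eta\|^2=\Bigl\|\sum_v\theta_v\rho_v\Bigr\|^2-\Bigl\|\sum_v\theta_v\rho^0_v\Bigr\|^2 .
\end{equation*}
By \eqref{key} and the principle, $\gamma_2=0$. We claim that, for all $p\in\mathcal P$ and $v,w\in L$,
\begin{equation}\label{gram}
\sum_{y\in V_p}\rho_v(y)\rho_w(y)=\sum_{y\in V_p}\rho^0_v(y)\rho^0_w(y).
\end{equation}
Let $Q_p$ be the quadratic form whose matrix is the difference of the two sides. Then $\sum_pQ_p(\theta)/p=0$.

If $|L|=1$, it follows that each integer $Q_p(1)$ is divisible by $p$. For $p\neq p_0$ it is bounded by $|V_p|<p$, so it vanishes. Then $Q_{p_0}(1)$ vanishes too.

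If $|L|>1$, every non-trivial combination of the $\theta_v$ with coefficients in $\{0,\pm1\}$ has absolute value at least $\nu/N^2$. Since $\|\sum\theta_v\rho_v\|^2=O(N^{-3})$, the $\rho_v$ are supported on $O(N^2/\nu^2)=O(\log N)$ vertices. For $p\notin\{\pi_1,\pi_2,\pi_3\}$ we have $Q_p(\theta)\equiv0\pmod p$, and so $Q_p=0$ by (G1); for probes this is trivial. The $\rho_v^0$ are supported on digit classes, so the three remaining terms are non-negative, and hence zero. By the lower bound on the combinations, the $\rho_v$ vanish on these three classes. This proves \eqref{gram}.

\smallskip
\emph{Step 3.} If $v$ is the hub, \eqref{gram} says that the support of $\rho_v$ is exactly $[n]$, and we put $b'_j:=\rho_v$.

If $v$ is a gate, then $\rho_v$ has two non-zero entries in each of $V_{\pi_1},V_{\pi_2},V_{\pi_3}$, and no others. Let $m_1,m_2,m_3\in\{0,\pm2\}$ be its sums over these classes, and put $\alpha:=m_1/\pi_1+m_2/\pi_2+m_3/\pi_3$. Then $g=-\alpha\beta\varepsilon^{i+2}\one_{V_\ell}+O(\varepsilon^{i+3})$, and \eqref{key} gives
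\begin{equation*}
\gamma_3+\alpha^2\,\one^\top M^{-1}\one\equiv0\pmod\ell
\end{equation*}
for both choices of $z_0$. As $\gamma_3$ does not depend on $z_0$, \eqref{kappa} shows that $\alpha\equiv0\pmod \ell$. By the principle, $\alpha=0$, and so $m_1=m_2=m_3=0$. Thus $\rho_v$ is a sum of three vectors $e_y-e_{y'}$, one in each class.

In all other cases, \eqref{gram} and the vanishing sum show that $\rho_v$ is zero if $\rho_v^0$ is, and is otherwise of the form $e_y-e_{y'}$ in the class of $\rho^0_v$. Two such vectors are equal, or have disjoint supports, exactly when this holds for the corresponding $\rho_v^0$.

Each of the vectors $e_y-e_{y'}$ that we have found is orthogonal to all fixed $\xi_w$, so neither $y$ nor $y'$ is fixed. We can therefore relabel so that $\rho_v=\rho^0_v$ for all $v\in L$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{frame}]
By Lemma \ref{read} and \eqref{action}, in $\Gamma'$ each pair $v^+v^-$ is an edge, while $v^+w^+$ and $v^-w^-$ are non-edges for adjacent nodes $v,w$. The two vertices of the $j$-th hub miss complementary halves $S'_j$ and $[n]\setminus S'_j$ of $[n]$. The probe classes have the same neighbourhoods as in $\Gamma$. So, between any two different classes, we have found as many non-edges in $\Gamma'$ as there are in $\Gamma$.

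In any graph,
\begin{equation*}
\sum_{\text{edges }yy'}\Bigl(\frac1{\deg y}-\frac1{\deg y'}\Bigr)^2=\sum_y\frac1{\deg y}-\operatorname{tr}\bigl((D^{-1}A)^2\bigr).
\end{equation*}
This sum is thus the same for $\Gamma$ and $\Gamma'$, and so is the corresponding sum over the non-edges. Every non-edge between different classes contributes a positive amount. Hence $\Gamma'$ has no further non-edges between different classes.

Inside the classes, the degrees now force the rest. The classes of the digits and of $\pi_0,\dots,\pi_3$ induce graphs of degree $1$, whose edges we already know. The classes of the hubs, the roots and $N_0-1$ are complete. Finally, $[n]$ induces a $d$-regular graph $G'$. Therefore $\Gamma'$ is the graph of the core $(G',S'_1,\dots,S'_r)$.
\end{proof}

\section{Isospectral graphs and hypergraphs}\label{sec:iso}

\begin{proof}[Proof of Theorem \ref{main}]
Take the frame and one of the cores $X$ of Prop.~\ref{goodframe}. By Prop.~\ref{frame}, a graph isospectral to $\Gamma(X)$ is isomorphic to some $\Gamma(X')$. The degrees agree, so $F_{\Gamma(X')}=F_{\Gamma(X)}$. Hence $X'$ is equivalent to $X$, and the two graphs are isomorphic. Thus $\Gamma(X)$ is determined by its spectrum. Different cores from Prop.~\ref{goodframe} give different spectra, and $n=N-O(N/\sqrt{\log N})$.
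\end{proof}

\begin{cor}
All but a fraction $o(1)$ of the graphs on $[N]$ can be turned into a graph determined by its spectrum by adding and removing $O\bigl(N^2/(\log N)^{1/4}\bigr)$ edges.
\end{cor}
\begin{proof}
The number of changes needed is a $1$-Lipschitz function of the $\binom N2$ independent edges of a random graph. Let $E$ be its mean. By the bounded differences inequality, it vanishes with probability at most $\exp\bigl(-2E^2/\binom N2\bigr)$. Theorem \ref{main} therefore gives $E=O\bigl(N^2/(\log N)^{1/4}\bigr)$. By the same inequality, the function is at most $E+N\log N$ with probability $1-o(1)$.
\end{proof}

We end by showing that Theorem \ref{main} does not extend to hyperedges with more vertices.

\begin{prop}
Fix $s\geq3$. There are at least $2^{cN^3}$ non-isomorphic chemical hypergraphs on $N$ vertices whose hyperedges have at most $s$ vertices, even if orientations are ignored. They have only $2^{O(N^2\log N)}$ different spectra.
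\end{prop}
\begin{proof}
For the first claim, it suffices to choose which triples of vertices carry a hyperedge. For the second claim, there are $O(N^s)$ hyperedges, so the entries of $D$ and of $\mathcal I\mathcal I^\top$ are integers of size $O(N^s)$. Hence there are only $N^{O(N^2)}$ operators $L^V$.
\end{proof}

It is also necessary, in Theorem \ref{main}, to compare graphs only with graphs.

\begin{ex}
Suppose that a graph contains a complete subgraph on $v_1,\dots,v_4$. Replace its six edges by the three hyperedges
\begin{equation*}
(\{v_1,v_2\},\{v_3,v_4\}),\qquad(\{v_1,v_3\},\{v_2,v_4\}),\qquad(\{v_1,v_4\},\{v_2,v_3\}).
\end{equation*}
In both cases, the contribution to $\mathcal I\mathcal I^\top$ on these vertices is $3$ on the diagonal and $-1$ off the diagonal, and the contribution to each degree is $3$. So $L^V$ does not change, and almost every graph is isospectral to a chemical hypergraph that is not a graph.
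\end{ex}

\end{document}
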